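\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\calS}{\mathcal S}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Effective determination of points of low degree on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Siksek showed that no cubic field contains five squares in
arithmetic progression, by listing the cubic points on a curve with finite
Mordell--Weil group. Here we list points of low degree with no condition on
that group. Granting the recently announced effective form of Vojta's
inequality, we prove that the points of degree $d$ on any curve can be
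computed, apart from those pulled back along a map of some degree $n$ to a
curve of genus at most $2(d/n)^2$. This gives all points of degree $d$ when the
gonality exceeds $d^2+1$. We also determine the cubic points on every curve of
genus at least $10$, and show that the greatest length of a progression of
squares in degree at most $d$ is computable.
\end{abstract}

\maketitle

\section{Introduction}
A progression of $N$ squares in a number field is a point on the curve
\begin{equation}\label{eqn:SN}
\calS_N \subset \PP^{N-1}: \quad y_i^2-2y_{i+1}^2+y_{i+2}^2=0
\qquad (1\le i\le N-2).
\end{equation}
The longest non-constant progressions have three terms over $\Q$ (Euler), five
over quadratic fields (Xarles~\cite{Xar}), and four over cubic fields (Bremner
and Siksek~\cite{BS}). Each of these results is an instance of one problem:
given a curve and an integer $d$, find all its points of degree $d$. Bremner and
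Siksek solve it for $d=3$ on a hyperelliptic curve of genus $3$ whose
Mordell--Weil group is finite and known. Chabauty's method for symmetric
powers~\cite{Sik} often solves it when the rank is small.

For a general curve there are good finiteness theorems, due to Harris and
Silverman~\cite{HS}, Abramovich and Harris~\cite{AH}, and Frey~\cite{Frey}.
Kadets and Vogt~\cite{KV} show that if $d$ is the least degree in which a curve
has infinitely many points, then it has a map of some degree $n\mid d$ to a
curve of genus $O((d/n)^2)$ with infinitely many points of degree $d/n$. All
these theorems rest on Faltings' theorem on subvarieties of abelian varieties,
and give no means of finding the points.

We shall find them, using one recent result. Let $X$ be a curve of genus $g$
over a number field $k$. (Curves are smooth, projective and geometrically
irreducible unless they are described as subvarieties. A point of degree $d$ is
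identified with the sum of its conjugates.) Let $h$ be an absolute logarithmic
height on $X$, attached to a $k$-rational $\Q$-divisor of degree $1$. The
\emph{effective Vojta inequality} states that, given $d\ge 1$ and
$\varepsilon>0$, one can compute a constant $c$ such that
\begin{equation}\label{eqn:V}\tag{V}
(2g-2-\varepsilon)\,h(P)\le \frac{\log\lvert\disc k(P)\rvert}{[k(P):\Q]}+c
\qquad\text{whenever } [k(P):k]\le d.
\end{equation}
It follows from the effective $abc$ conjecture in bounded degree (see \cite{vF}
or \cite[\S14.4]{BG}), a proof of which is announced in a preprint of
OpenAI~\cite{OAI}. Over $\Q$, both $abc$ and an effective Mordell theorem have
been proved in {\tt Lean} by Alp\"oge, Anonymous and Claude; see
\cite[\S1.3]{Wu}. We quote these results at second hand and have not checked
them. \emph{Every claim of computability below depends on \eqref{eqn:V}}. The
finiteness statements do not, and nor does the geometry in
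Section~\ref{sec:geom}.

\begin{theorem}\label{thm:main}
Let $X$ be a curve over a number field $k$, and let $d\ge 1$. One can compute a
finite set $\Sigma$ of points, and finitely many $k$-morphisms $\pi:X\to Y$ with
\[
n=\deg\pi \ \text{ dividing } d, \qquad g(Y)\le 2(d/n)^2,
\]
such that every point of degree $d$ on $X$ either lies in $\Sigma$, or equals
$\pi^*Q$ for one of these $\pi$ and a point $Q$ of degree $d/n$ on $Y$.

In particular, if the gonality of $X$ over $\kbar$ exceeds $d^2+1$, then one can
list all points of degree $d$ on $X$.
\end{theorem}

For quadratic and cubic points we can be more precise.

\begin{theorem}\label{thm:cubic}
Suppose that $d=3$ and $g\ge 10$, or that $d=2$ and $g\ge 5$. Then the morphisms
in Theorem~\ref{thm:main} may be taken to have degree $d$, with $g(Y)\le 1$.
\end{theorem}

Thus the cubic points on any curve of genus at least $10$ consist of a
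computable finite set, together with fibres of computable triple covers of
curves of genus $0$ or $1$. Returning to squares, Xarles~\cite{Xar} bounds the
length of a progression in terms of the degree of the field, but ineffectively.
Our method computes the best bound.

\begin{theorem}\label{thm:squares}
Let $N\ge 5$. The points of degree less than $2^{N-4}$ on $\calS_N$ form a
computable finite set. The greatest length of a non-constant progression of
squares in a number field of degree at most $d$ is a computable function of $d$.
\end{theorem}

The idea of contradicting a height inequality by an upper bound for the
discriminant is due to Vojta~\cite{Voj}, and was developed by Song and
Tucker~\cite{ST} and Levin~\cite{Lev}. Their upper bounds come from auxiliary
maps of small degree. For example, \cite[Corollary 0.3]{Voj} needs a map to
$\PP^1$ of degree less than $(g-1)/(d-1)$. For $d=2$ and $g\ge 6$ such a map
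exists over $\kbar$, but for $d\ge 3$ a general curve has none. The new
ingredient here is Theorem~\ref{thm:corr} below, an inequality for
correspondences that needs no auxiliary map.

\section{Some Geometry}\label{sec:geom}

In this section we work over $\C$. Let $X$ and $Z$ be curves, with $X$ of genus
$g$. We make repeated use of the Castelnuovo--Severi inequality
\cite[Exercise V.1.9]{Har}: a $\Q$-divisor on a product of two curves, with
degrees $a$ and $b$ over the factors, has self-intersection at most $2ab$.

Let $\Gamma\subset X\times Z$ be a prime divisor, of degree $d\ge 1$ over $Z$
and $e\ge 1$ over $X$. Its fibres are divisors $\Gamma_z$ of degree $d$ on $X$,
and $\Gamma^u$ of degree $e$ on $Z$. We say that $\Gamma$ \emph{separates} $X$
if the map $u\mapsto\Gamma^u$, from $X$ to the symmetric power $Z^{(e)}$, is
birational onto its image.

\begin{theorem}\label{thm:corr}
If $\Gamma$ separates $X$ and $g>2d^2$, then
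\[
\Gamma^2\le -\frac{g-2d^2}{2d}\,e.
\]
\end{theorem}

Nothing is assumed about $e$ or about the genus of $Z$. The proof uses a
well-known fact about minimum cuts, which goes back to Mader; the argument we
give for it is that of Stoer and Wagner~\cite{SW}.

\begin{lemma}\label{lem:cut}
Let $T$ be a set of $d\ge 2$ elements, and give each unordered pair of distinct
elements a non-negative weight. For disjoint $I$, $J\subset T$, let $w(I,J)$ be
the total weight of the pairs joining $I$ to $J$. Then there are distinct
$u$, $v\in T$ such that
\[
w(I,T\setminus I)\ge w(T\setminus\{v\},v)
\]
for every $I\subset T$ containing $u$ but not $v$.
\end{lemma}
\begin{proof}
Choose $v_1,\dotsc,v_d$ in turn, so that $v_i$ maximises $w(T_{i-1},v_i)$ among
the elements outside $T_{i-1}=\{v_1,\dotsc,v_{i-1}\}$. Put $u=v_{d-1}$ and
$v=v_d$. Given $I$, let $c_i$ be the total weight of the pairs in $T_i$ that are
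separated by $I$, and call $i$ active if $I$ separates $v_{i-1}$ from $v_i$. We
claim that $w(T_{i-1},v_i)\le c_i$ for all active $i$. Equality holds for the
first one. If $i<j$ are consecutive active indices, then by induction
$w(T_{i-1},v_j)\le w(T_{i-1},v_i)\le c_i$, and so
\[
w(T_{j-1},v_j)\le c_i+w(\{v_i,\dotsc,v_{j-1}\},v_j)\le c_j.
\]
As $d$ is active, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Write $s=\Gamma^2/e$. Let $\Omega$ be an algebraic closure of $\C(Z)$, let
$z\in Z(\Omega)$ be the generic point, and let $D=\Gamma_z$. Then $D$ consists
of $d$ distinct non-constant points of $X(\Omega)$. For each $u\in D$, the fibre
$\Gamma^u$ consists of $e$ distinct non-constant points $z'$, and each
$\Gamma_{z'}$ is a reduced divisor of degree $d$ containing $u$. We call these
divisors, which include $D$, the \emph{neighbours} of $D$.

Choose a curve $B$ such that all these $z'$, and all points of all neighbours,
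are defined over $\C(B)$. They are then non-constant morphisms from $B$, and we
identify a morphism $B\to X$ with its graph in $X\times B$. If
$u\in\Gamma_{z'}$, then $(u,z')$ maps $B$ onto $\Gamma$ with some degree
$\lambda$, and
\[
\deg u=e\lambda, \qquad \deg z'=d\lambda, \qquad
u\cdot\Gamma_{z'}=\lambda\,\Gamma^2.
\]
The first two equations show that $\lambda$ is the same for all pairs $(u,z')$
under consideration. From now on we divide every intersection number on
$X\times B$ by $e\lambda$. For points $u\ne v$ of neighbours we then have
\begin{equation}\label{eqn:numbers}
u\cdot u=2-2g, \qquad u\cdot v\ge 0, \qquad
u\cdot\Gamma_{z'}=s \quad\text{if } u\in\Gamma_{z'}.
\end{equation}
If $M$ is a rational linear combination of such points, and $\deg M$ is the sum
of its coefficients, then Castelnuovo--Severi reads
\begin{equation}\label{eqn:CS}
M\cdot M\le 2(\deg M)^2.
\end{equation}
Let $D_1$, $D_2$ be neighbours, and let $I$ be their common part. By
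\eqref{eqn:numbers},
\begin{gather}
v\cdot(D_1-v)=2g-2+s \qquad (v\in D_1), \label{eqn:valency}\\
D_1\cdot D_2=I\cdot D_2+(D_1-I)\cdot D_2\ge s\deg I+I\cdot(D_1-I).
\label{eqn:cut}
\end{gather}

If $d=1$ then $s=2-2g$ and we are done, so suppose $d\ge 2$. Apply
Lemma~\ref{lem:cut} to the points of $D$, weighted by their intersection
numbers, to obtain $u$ and $v$. As $\Gamma$ separates $X$, the reduced divisors
$\Gamma^u$ and $\Gamma^v$ of degree $e$ are different. Hence some neighbour $D'$
contains $u$ but not $v$. Say $D$ and $D'$ have $m$ points in common, so that
$1\le m\le d-1$. The lemma, with \eqref{eqn:valency} and \eqref{eqn:cut}, gives
\[
D\cdot D'\ge 2g-2+(m+1)s.
\]
Now take $M=D+D'-u/d$ in \eqref{eqn:CS}. Since $D\cdot D=D'\cdot D'=ds$, we find
\[
(2g-2)\Bigl(2-\frac1{d^2}\Bigr)+\kappa s\le 2d^2\Bigl(2-\frac1{d^2}\Bigr)^2,
\qquad \kappa=2d+2m+2-\frac4d.
\]
Therefore $\kappa s\le -2(2-d^{-2})(g-2d^2)\le -2(g-2d^2)$. As $0<\kappa<4d$,
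this proves the theorem.
\end{proof}

When $d\le 3$ every neighbour can be used, and this saves a factor of $2$.

\begin{lemma}\label{lem:small}
Let $d=2$ or $3$, and let $g>d^2$. Suppose that $\Gamma$ separates $X$, and that
$z\mapsto\Gamma_z$ is birational onto its image.
\begin{enumerate}
\item[(i)] If $e\ge 36$, then $\Gamma^2\le -e/3$.
\item[(ii)] If $Z$ has genus $0$ or $1$, then $\Gamma^2<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We keep the notation of the last proof. Fix $u\in D$. The neighbours
$D_1,\dotsc,D_e$ given by the points of $\Gamma^u$ are distinct. For $i\ne j$,
either the common part of $D_i$ and $D_j$ or its complement in $D_i$ is a single
point. So \eqref{eqn:valency} and \eqref{eqn:cut} give
\begin{equation}\label{eqn:pairs}
D_i\cdot D_j\ge 2g-2+\kappa_{ij}s, \qquad \kappa_{ij}\in\{2,3\}.
\end{equation}

(i) Take $M=(D_1+\dotsb+D_e)/e-u/d$ in \eqref{eqn:CS}. We obtain
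\[
(2g-2)\Bigl(1-\frac1e-\frac1{d^2}\Bigr)+\kappa s\le 2\Bigl(d-\frac1d\Bigr)^2
\]
for some $\kappa$ with $1\le\kappa\le 3$. Since $2g-2\ge 2d^2$, it follows that
$\kappa s\le -2+2/d^2+2d^2/e\le -1$. Thus $s\le -1/3$.

(ii) Suppose $s\ge 0$. Note that $s\le 2d$, by \eqref{eqn:CS} with $M=D$, and
that $e\ge 2$, since $\Gamma$ separates $X$. Let $A$ be the symmetric
correspondence on $Z$ obtained by composing $\Gamma$ with its transpose. It has
degree $de$ over each factor, and its fibre over $z$ is $\sum_{u\in D}\Gamma^u$.
By the projection formula, $D\cdot\Gamma_{z'}=\deg\,(z,z')^*A/(e\lambda)$.
Writing $\Delta_Z$ for the diagonal, we deduce that
\[
A\cdot\Delta_Z=es, \qquad
\sum_{u\in D}\ \sum_{z'\in\Gamma^u}D\cdot\Gamma_{z'}=\frac de\,A^2.
\]
Let $F$ be the sum of a horizontal and a vertical fibre of $Z\times Z$. A
self-dual endomorphism of an elliptic curve is an integer. So $A$ is numerically
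equivalent to $aF+(de-a)\Delta_Z$ for some $a$, where in genus $0$ we take
$a=de$. In both cases $A\cdot\Delta_Z=2a$ and $A^2=4ade-2a^2$. Hence $a=es/2$,
and the double sum equals $des(2d-s/2)$.

Of its $de$ terms, $d$ are equal to $ds$. The others are at least $2g-2+2s$, by
\eqref{eqn:pairs}. Therefore
\[
2g-2+2s\le s\Bigl(2d-\frac s2\Bigr)+\frac{s}{e-1}\Bigl(d-\frac s2\Bigr)
\le s(3d-s).
\]
This gives $2g-2\le (3d-2)^2/4<2d^2$, contrary to $g>d^2$.
\end{proof}

We now pass from one-parameter families of divisors to arbitrary ones. Fix a
$\Q$-divisor $\alpha$ of degree $1$ on $X$. Let $x$ be the ample $\Q$-divisor on
$X^{(d)}$ whose pullback to $X^d$ is the sum of the $d$ pullbacks of $\alpha$.
The universal divisor in $X\times X^{(d)}$ is finite and flat over $X^{(d)}$;
let $\Delta$ be its discriminant divisor. The pullback of $\Delta$ to $X^d$ is
the sum of the diagonals $u_i=u_j$ over ordered pairs $i\ne j$. For $\eta\in\Q$
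put
\[
L_\eta=(2g-2-\eta)\,x-\Delta.
\]
Let $Z\to X^{(d)}$ be a morphism with image not in $\Delta$, and let
$\Gamma\subset X\times Z$ be the corresponding divisor, possibly reducible, of
degree $e$ over $X$. On pulling back to a cover of $Z$ over which $\Gamma$ is a
sum of graphs, we see that $x\cdot Z=e$ and $\Gamma^2=\Delta\cdot Z-(2g-2)e$.
Thus
\begin{equation}\label{eqn:LZ}
L_\eta\cdot Z=-\Gamma^2-\eta e.
\end{equation}

Let $V\subset X^{(d)}$ be an irreducible closed subvariety of dimension
$r\ge 1$, not contained in $\Delta$. We call $V$ \emph{negative} if, for some
$\eta>0$, a positive multiple of $L_\eta$ has a non-zero section on $V$. By a
\emph{test curve} we mean an intersection of general members of $r-1$ very ample
classes $A_1,\dotsc,A_{r-1}$ on a projective resolution $V'\to V$. A theorem of
Boucksom, Demailly, P\u{a}un and Peternell \cite[Theorem 2.2]{BDPP} states that
a divisor with non-negative degree on all test curves is pseudo-effective. In
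checking this condition we are free to replace the $A_i$ by multiples. If
$L_\eta$ is pseudo-effective and $\eta>0$, then $L_{\eta/2}$ is big. So by
\eqref{eqn:LZ},
\begin{equation}\label{eqn:test}
\text{$V$ is negative if, for some $\eta>0$, we have $\Gamma^2\le-\eta e$
on all test curves.}
\end{equation}

We call $V$ \emph{transitive} if the universal divisor over $V$ is irreducible.
In that case the members of $V$ containing a given $u\in X$ form an effective
Cartier divisor $V^u$ on the normalisation of $V$. The map $u\mapsto V^u$ is a
non-constant morphism from $X$ to a Hilbert scheme. Let $Y_V$ be the
normalisation of its image, and $\pi_V:X\to Y_V$ the induced map, of degree $n$
say. By construction the universal divisor is pulled back along $\pi_V$. Hence
$n\mid d$ and
\begin{equation}\label{eqn:descend}
V=\pi_V^*W, \qquad W\subset Y_V^{(d/n)},
\end{equation}
where $W$ is transitive and $\pi_W$ is an isomorphism.

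\begin{lemma}\label{lem:negative}
Let $V\subset X^{(d)}$ be transitive, with $\pi_V$ an isomorphism. Then $V$ is
negative in each of the following cases:
\begin{enumerate}
\item[(i)] $g>2d^2$;
\item[(ii)] $d=2$ or $3$, $g>d^2$, and $V$ is not a curve of geometric genus at
least $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\subset V'$ be a test curve, with the $A_i$ scaled so that each $A_i-x$ is
ample. The divisor $\Gamma\subset X\times Z$ is reduced, and is irreducible by
Bertini's theorem \cite[Theorem 3.3.1]{Laz}. Moreover $Z$ maps birationally onto
its image in $V$.

We claim that $\Gamma$ separates $X$. This is clear if $r=1$, so let $r\ge 2$.
View the $V^u$ as divisors on $V'$, and suppose that $V^u$ and $V^v$ have the
same restriction to $Z$. By the Lefschetz hyperplane theorem,
$H_1(Z,\Z)\to H_1(V',\Z)$ is surjective, so $\Pic^0(V')\to\Pic^0(Z)$ is
injective. Hence $V^u$ and $V^v$ are cut out by two sections of one line bundle,
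numerically equivalent to $x$, and we may scale these to agree on $Z$. As
$A_i-x$ is ample, restriction of sections of this bundle to each successive
hypersurface is injective. So the two sections are equal, and $V^u=V^v$. Since
$u\mapsto V^u$ is generically injective, the claim follows.

Part (i) now follows from Theorem~\ref{thm:corr} and \eqref{eqn:test}, with
$\eta=1/(2d)$. In (ii), if $r\ge 2$ we scale $A_1$ so that $e=x\cdot Z\ge 36$
and use Lemma~\ref{lem:small}(i). If $r=1$ there is only one test curve, and we
use Lemma~\ref{lem:small}(ii).
\end{proof}

\section{Some Arithmetic}

Now let $X$ and $\alpha$ be defined over a number field $k$, and let $h$ be a
height attached to $\alpha$. For $D=P_1+\dotsb+P_d$ put $h_x(D)=\sum h(P_i)$.
This is a height on $X^{(d)}$ attached to $x$. Let $h_\Delta$ be a height
attached to $\Delta$.

\begin{lemma}\label{lem:height}
Given $\varepsilon>0$, one can compute $c$ such that
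\[
(2g-2-\varepsilon)\,h_x(D)\le h_\Delta(D)+c
\]
for all reduced divisors $D\in X^{(d)}(k)$.
\end{lemma}
\begin{proof}
Choose a finite set $S$ of places of $k$, containing the infinite ones, such
that $X$ has a smooth projective model over the $S$-integers. The point $D$
extends to a section of the $d$-th symmetric power of this model. The pullback
of the universal divisor along this section is the spectrum of an order in the
\'etale $k$-algebra defined by $D$, and the discriminant of this order is the
pullback of $\Delta$. So, outside $S$, the discriminant of the algebra divides
the pullback of $\Delta$. At the primes of $S$ its valuations are bounded in
terms of $d$, while the local heights for the effective divisor $\Delta$ are
bounded below at all places of $S$. Therefore
\[
\sum_{i=1}^d\frac{\log\lvert\disc k(P_i)\rvert}{[k(P_i):\Q]}
\le h_\Delta(D)+O(1),
\]
with a computable constant. Now sum \eqref{eqn:V} over the $P_i$.
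\end{proof}

With an ineffective constant, Lemma~\ref{lem:height} is Vojta's theorem on
arithmetic discriminants~\cite{Voj}. We use \eqref{eqn:V} only through this
lemma, which is why our finiteness statements are unconditional.

\begin{lemma}\label{lem:bounded}
Let $V\subset X^{(d)}$ be negative and defined over $k$. One can compute a proper
closed subset $V_0\subset V$, and a finite set containing every point of $V(k)$
outside $V_0$.
\end{lemma}
\begin{proof}
By searching, find $\eta>0$ and a non-zero section over $k$ of a positive
multiple of $L_\eta$ on $V$. Let $V_0$ be the union of its zero locus with
$V\cap\Delta$. A height attached to an effective divisor is bounded below off
that divisor, by a constant that can be read from the equations. So for
$D\in V(k)$ outside $V_0$,
\[
h_\Delta(D)\le (2g-2-\eta)\,h_x(D)+O(1).
\]
Lemma~\ref{lem:height} with $\varepsilon=\eta/2$ now gives a computable bound
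for $h_x(D)$. As $x$ is ample, the points satisfying it can be listed.
\end{proof}

Note that if $g\ge 2$ then $X^{(1)}=X$ is negative, since $\Delta=0$. In this
case the lemma is the effective Mordell theorem.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:cubic}}\label{sec:proof}

Points of degree $d$ are the reduced, $k$-irreducible elements of $X^{(d)}(k)$.
We keep a finite list of $k$-irreducible closed subvarieties $V$, whose union
contains all points of degree $d$ not yet accounted for. We start with
$X^{(d)}$. At each step we replace one $V$ by finitely many subvarieties of
smaller dimension, so the process terminates.

Some cases are immediate. If $V\subset\Delta$ we discard it, and if $\dim V=0$
we add its point to $\Sigma$ when appropriate. If $V$ is not geometrically
irreducible, then $V(k)$ lies in the intersection of its geometric components.
If the universal divisor over $V$ is reducible over $k$, then so is every
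$D\in V(k)$ in a dense open subset. We call the remaining $V$ \emph{admissible}.

Let $V$ be admissible. Over $\kbar$ the universal divisor has $t$ conjugate
components, for some $t\mid d$. A general $D\in V$ splits accordingly as
$D_1+\dotsb+D_t$, and $D\mapsto D_i$ is a dominant rational map from $V$ to a
subvariety $V_i\subset X^{(d/t)}$. The $V_i$ are conjugate, so all have positive
dimension, and they are transitive. As in \eqref{eqn:descend}, write
\[
\pi_i=\pi_{V_i}:X\to Y_i, \qquad V_i=\pi_i^*W_i, \qquad W_i\subset Y_i^{(m)}.
\]
All of these are defined over a finite extension $k'$ of $k$. There are two
cases.

Suppose first that $W_1$ is negative. Outside a proper closed subset of $V$,
each $D\in V(k)$ gives a divisor $E\in W_1(k')$ with $\pi_1^*E\le D$. We apply
Lemma~\ref{lem:bounded} to $W_1$ over $k'$. After enlarging the closed subset,
$E$ lies in a computable finite set. A point of degree $d$ is determined by any
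one of its conjugates, so this leaves finitely many $D$, which we add to
$\Sigma$. The rest lie in the closed subset, and hence in the intersection of
its conjugates, which is defined over $k$.

Suppose next that $W_1$ is not negative. Then $g(Y_1)\le 2m^2$, by
Lemma~\ref{lem:negative}(i). The subfields $F_i=\kbar(Y_i)$ of $\kbar(X)$ are
canonically attached to the $V_i$, so they are permuted by Galois. Their
compositum $F$ therefore comes from a $k$-morphism $\pi:X\to Y$, of degree $n$
say, and $V\subset\pi^*Y^{(d/n)}$. We claim that
\begin{equation}\label{eqn:genus}
g(Y)\le 2(d/n)^2.
\end{equation}
This is clear if $t=1$, so let $t\ge 2$. Put $\nu=[F:F_i]$, so that
$d/n=tm\nu$. Let $F_1\dotsm F_j$ have genus $\gamma_j$ and index $\nu_j$ in $F$.
Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} says that a compositum of
function fields of genera $g'$, $g''$, having degrees $a$, $b$ over them, has
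genus at most $ag'+bg''+(a-1)(b-1)$. It gives
\[
\nu_j\gamma_j\le\nu_{j-1}\gamma_{j-1}+\nu\,g(Y_1)+\nu^2.
\]
Hence $g(Y)=\gamma_t\le t(2m^2\nu+\nu^2)\le 3tm^2\nu^2\le 2(tm\nu)^2$, which is
\eqref{eqn:genus}. A point of degree $d$ in $V$ is $\pi^*Q$ for a unique divisor
$Q$, necessarily a point of degree $d/n$ on $Y$. So we add $\pi$ to the list of
morphisms and discard $V$.

We do not need to decide whether $W_1$ is negative. The first conclusion is
witnessed by $k'$, $\pi_1$, $W_1$, the map $D\mapsto E$, and a section as in
Lemma~\ref{lem:bounded}. The second is witnessed by a $k$-morphism $\pi$
satisfying \eqref{eqn:genus} and $V\subset\pi^*Y^{(d/n)}$. Either witness
consists of finitely many polynomials with algebraic coefficients, and can be
checked. We have shown that one exists, so a search finds one.

For the last assertion of Theorem~\ref{thm:main}, recall that $Y$ has gonality
at most $\lfloor (g(Y)+3)/2\rfloor$ over $\kbar$. If $\pi$ satisfies
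\eqref{eqn:genus}, then $X$ has gonality at most $d^2/n+n\le d^2+1$. So when the
gonality is larger the list of morphisms is empty. This proves
Theorem~\ref{thm:main}.

\medskip

For Theorem~\ref{thm:cubic} we run the same procedure, but accept only morphisms
of degree $d$ onto curves of genus at most $1$. Let $V$ be admissible. If $V$ is
a curve of geometric genus at least $2$, we compute $V(k)$ by applying
Lemma~\ref{lem:bounded} to its normalisation. Suppose it is not. As $d$ is
prime, there are three possibilities.
\begin{itemize}
\item If $t=d$, then $W_1=X^{(1)}$ is negative.
\item If $t=1$ and $\deg\pi_V=1$, then $W_1=V$ is negative, by
Lemma~\ref{lem:negative}(ii).
\item If $t=1$ and $\deg\pi_V=d$, then $V$ is birational to $Y_V$. So
$g(Y_V)\le 1$, and $\pi_V$ is a $k$-morphism of the required kind.
\end{itemize}
This completes the proof. \qed

\section{Proof of Theorem~\ref{thm:squares}}

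The curve $\calS_N$ in \eqref{eqn:SN} is smooth \cite{Xar}. Changing the sign of
$y_N$ gives an involution $\sigma$, with quotient $\calS_{N-1}$ and with
$\rho=2^{N-2}$ fixed points. Let $d<2^{N-4}$, so that $4d<\rho$. We argue by
induction on $N$, following the procedure of Section~\ref{sec:proof} with $k=\Q$.

Let $V$ be admissible. Suppose that $\sigma$ preserves the universal divisor
over $V$. Then a point of degree $d$ in $V$ either consists of fixed points of
$\sigma$, or is the pullback of a point of degree $d/2<2^{N-5}$ on
$\calS_{N-1}$. The latter can happen only for $N\ge 6$, and those points are
known by induction.

Otherwise, as the universal divisor is irreducible over $\Q$, a general $D\in V$
is disjoint from $\sigma D$. Here we use the geometric form of an estimate of
Song and Tucker~\cite{ST}. Let $Z$ be a test curve, with divisor $\Gamma$. Over
a cover of $Z$, of degree $b$ say, $\Gamma$ is the sum of the graphs of
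morphisms $u_1,\dotsc,u_d$, with $u_i\ne\sigma u_j$ for all $i$, $j$. Hence
\[
b\,(\Gamma\cdot\sigma\Gamma)\ge\sum_i u_i\cdot\sigma u_i
=\rho\sum_i\deg u_i=b\rho e.
\]
By Castelnuovo--Severi, $(\Gamma+\sigma\Gamma)^2\le 8de$, and so
$\Gamma^2\le-(\rho-4d)e$. Thus $V$ is negative by \eqref{eqn:test}, and
Lemma~\ref{lem:bounded} applies. This proves the first assertion.

The bound $2^{N-4}$ is sharp. Xarles~\cite{Xar} shows that, up to scaling, there
are infinitely many rational progressions whose first, second, third and fifth
terms are squares. Adjoining square roots of the other $N-4$ terms gives
infinitely many points of degree at most $2^{N-4}$ on $\calS_N$.

For the second assertion, the greatest length is $3$ when $d=1$. Let $d\ge 2$,
put $N=\lfloor\log_2 d\rfloor+5$, and list the points of degree at most $d$ on
$\calS_N$ that give non-constant progressions. If there are none, the greatest
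length is $N-1$, by the last paragraph. Otherwise, every longer progression
begins with one on the list, and we extend each of these term by term until its
degree exceeds $d$. This must happen, since the successive blocks of $N$ terms
of a non-constant progression give distinct points of the list. \qed

\bigskip

\noindent\textbf{Remark.}
Theorem~\ref{thm:main} falls short of an algorithm for all curves in all
degrees: it says nothing when $g\le 2d^2$. In particular, the cubic points on
the genus $5$ curve $\calS_5$ still require an argument such as that
of~\cite{BS}.

The threshold in Theorem~\ref{thm:corr} has the right order of magnitude. Let
$d\ge 2$, let $f:X\to\PP^1$ have degree $d+1$ and doubly transitive monodromy,
and let $\Gamma\subset X\times X$ be the closure of the set of pairs $u\ne z$
with $f(u)=f(z)$. Then $\Gamma$ is a prime divisor separating $X$, with $e=d$,
and
\[
\Gamma^2=2(d+1)^2-4(d+1)+(2-2g)=2(d^2-g).
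\]
So $2d^2$ cannot be replaced there by any number less than $d^2$.

\begin{thebibliography}{99}

\bibitem{AH} D. Abramovich and J. Harris,
\emph{Abelian varieties and curves in $W_d(C)$},
Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{BG} E. Bombieri and W. Gubler,
\emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell,
\emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of
negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem{BS} A. Bremner and S. Siksek,
\emph{Squares in arithmetic progression over cubic fields}, arXiv:1505.06424.

\bibitem{vF} M. van Frankenhuysen,
\emph{The ABC conjecture implies Vojta's height inequality for curves},
J. Number Theory \textbf{95} (2002), 289--302.

\bibitem{Frey} G. Frey,
\emph{Curves with infinitely many points of fixed degree},
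Israel J. Math. \textbf{85} (1994), 79--83.

\bibitem{HS} J. Harris and J. Silverman,
\emph{Bielliptic curves and symmetric products},
Proc. Amer. Math. Soc. \textbf{112} (1991), 347--356.

\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{KV} B. Kadets and I. Vogt,
\emph{Subspace configurations and low degree points on curves},
arXiv:2208.01067.

\bibitem{Laz} R. Lazarsfeld,
\emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Lev} A. Levin,
\emph{Vojta's inequality and rational and integral points of bounded degree on
curves}, Compositio Math. \textbf{143} (2007), 73--81.

\bibitem{OAI} OpenAI, preprint, 2026; reference 28 of
\emph{On effective integral points in abelian varieties minus several ample
divisors}, arXiv:2612.40668.

\bibitem{Sik} S. Siksek,
\emph{Chabauty for symmetric powers of curves},
Algebra Number Theory \textbf{3} (2009), 209--236.

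\bibitem{ST} X. Song and T. J. Tucker,
\emph{Arithmetic discriminants and morphisms of curves},
Trans. Amer. Math. Soc. \textbf{353} (2001), 1921--1936.

\bibitem{Sti} H. Stichtenoth,
\emph{Algebraic Function Fields and Codes}, second edition, Springer, 2009.

\bibitem{SW} M. Stoer and F. Wagner,
\emph{A simple min-cut algorithm}, J. ACM \textbf{44} (1997), 585--591.

\bibitem{Voj} P. Vojta,
\emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing},
J. Amer. Math. Soc. \textbf{5} (1992), 763--804.

\bibitem{Wu} Z. Wu,
\emph{An explicit height bound for integer B\"uchi quintuples},
arXiv:2612.33538.

\bibitem{Xar} X. Xarles,
\emph{Squares in arithmetic progression over number fields},
J. Number Theory \textbf{132} (2012), 379--389.

\end{thebibliography}

\end{document}
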